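# Deterministic Gomory-Hu Trees without Guide Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gomory-Hu tree of an undirected, weighted graph with $m$ edges stores a mincut for every pair of vertices. Abboud, Kyng, Li, Panigrahi, Probst Gutenberg, Saranurak, Yuan and Yuan (2025) proved that it can be built deterministically in $m^{1+o(1)}$ time. Probst Gutenberg and Yuan (2026) then reduced the task to polylogarithmically many maxflows. Both proofs rely on an expander-type decomposition and on guide trees obtained by multiplicative weights.

We give a short proof of both results that uses none of these tools. Apart from a maxflow solver, it needs only isolating cuts and the decomposition of a flow into paths. It has two components:

- a partition of a well-connected vertex set into few *layers*, such that every near-minimum cut contains exactly one vertex of the first layer it meets, and
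- a single-source mincuts algorithm that grows each mincut from this vertex.

## 1 Introduction

Let $\lambda(s,t)$ be the value of a minimum cut between vertices $s$ and $t$ of an undirected, weighted graph $G$. Gomory and Hu [GH61] showed that one weighted tree on the vertices of $G$ captures all of these values. Deleting a lightest edge on the tree path from $s$ to $t$ splits the vertices along an $(s,t)$-mincut, and that edge has weight $\lambda(s,t)$. Their construction takes $n-1$ maxflows.

Almost-linear time was first reached with randomization [AKL+22, ALPS23]. The deterministic counterpart is the main theorem of [AKL+25].

**Theorem 1.1.** *A Gomory-Hu tree of an undirected $m$-edge graph with polynomially bounded positive integer weights can be computed deterministically in $m^{1+o(1)}$ time.*

**Our Contribution.** We give a simpler proof of Theorem 1.1. It establishes the following reduction, first obtained in [PY26]. Theorem 1.1 follows by using the maxflow algorithm of [BCK+23].

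**Theorem 1.2.** *A Gomory-Hu tree of such a graph can be computed deterministically using maxflow calls on undirected graphs of total size $\tilde O(m)$ with polynomially bounded capacities, and $\tilde O(m)$ further time.*

**Technical Contribution.** The earlier almost-linear algorithms for weighted graphs compute single-source mincuts through *guide trees*, which cross the desired cuts a constant number of times. Building these trees is their hardest step. We replace it by two observations.

1. Suppose that every vertex of a set $A$ has connectivity at least $b$ to a root. Then $A$ splits into $\tilde O(1)$ layers such that all vertices of a layer can simultaneously send $0.8b$ units each to the root and the earlier layers. The layers are found by running maxflow on residue classes.
2. Such a flow nearly saturates the cuts we are looking for. After we subtract it from any other feasible flow, little flow leaves these cuts. The paths of the difference therefore reveal which vertices can share a cut.

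The layers also give a short way to find a pivot for the Gomory-Hu recursion.

### 1.1 Related Work

**Previous deterministic algorithms.** The closest work is [PY26], the simplest earlier proof of Theorem 1.1 that we know. The simple reductions in [PKYY25, PY25] reach almost-linear time only for unweighted graphs. The table lists the main tools that each proof needs besides maxflow and isolating cuts.

| Proof | Further tools |
|---|---|
| [AKL+25] | Expander decomposition, decremental shortest paths, augmented dynamic trees, multiplicative weights, vertex sparsifiers, skeleton graphs, tree packing, guide-tree recursion, hit-and-miss families |
| [PY26] | Terminal-strong decomposition [DL24] (which rests on a cut-matching game and on [HLRW24]), line embedding, multiplicative weights, vertex sparsifiers, guide-tree recursion, hit-and-miss families |
| This article | Layers (proved in Section 4), path decomposition of a flow |

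**Ideas taken from earlier work.** The outer recursion is that of [GH61], in the form with many simultaneous cuts used in [AKT20, LP21, AKL+22]. Processing connectivity values in geometric phases follows [AKL+22]. The criterion for a good pivot comes from [AKL+25]. Our search for a pivot shares two steps with [PY26]: doubling a threshold, and covering the bad candidates by disjoint mincuts. We prove everything we need about these ideas.

Layers are related to the terminal sparsification of [LP20, DL24], and can be seen as a batched form of the vertex ordering in [HO94]. Lee [Lee26] uses flows for terminal halving in mincut certificates. The ball counting in Section 4 is the standard dual argument for the fractional Lovász–Cherkassky theorem [Lov76, Che77]. Fact 3.2 is classical [Lov79] and is a familiar tool for near-minimum cuts [Ben95].

## 2 Overview

We sketch the algorithm from the top down. Sections 4 to 6 then give the proofs from the bottom up.

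### 2.1 Gomory-Hu Trees via Single-Source Mincuts (see Section 6)

For a root $r$, let $M_v$ be the smallest $(v,r)$-mincut. These sets form a laminar family. If $r$ is well chosen, the family splits the terminals into parts that each hold at most two thirds of them, and we recurse on the parts. A root is well chosen if it maximizes the value $\tau$ such that two thirds of the terminals have connectivity at least $\tau$ to it. We find one by testing $\tilde O(1)$ candidates.

### 2.2 Single-Source Mincuts (see Section 5)

In one phase, $A$ consists of the vertices with connectivity at least $b$ to $r$, and we want all $M_v$ with $v\in A$ and value below $1.2b$. Such a cut cannot carry $2\cdot 0.8b$ units. It therefore contains only one vertex $u$ of the first layer it meets. We try each layer in this role and call its vertices *sources*.

We sweep through the other vertices of $A$, again in layers. In each layer, subtracting two flows gives every source a list of at most four vertices that can lie in a cheap cut with it. For a vertex $x$ on the list of $u$, we compute the cheapest cut $N$ isolating $\{u,x\}$. Submodularity gives
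$$x\in M_v\ \Rightarrow\ N\subseteq M_v,\qquad\qquad v\in N\ \Rightarrow\ M_v\subseteq N.$$
If either premise holds, we can split the graph along $N$ without losing $M_v$.

Both premises may fail, as on a cycle where $x$ and $v$ lie on opposite sides of $u$. For this case we start a second sweep with $x$ merged into the root. A failure in the second sweep would produce three cheap cuts with a common vertex and one private vertex each, which is impossible.

### 2.3 Layers (see Section 4)

We number the vertices of $A$. Each residue class modulo each small prime tries to send $0.8b$ units per vertex to the root and the rest of $A$. Two vertices share few classes, and this forces at least half of all attempts to succeed. The successful vertices of the best class form the last layer, and we repeat on the others.

## 3 Preliminaries

**Graphs.** The input $G=(V,E,w)$ has $n$ vertices, $m$ edges and integer weights in $[1,W]$, where $W=\mathrm{poly}(m)$. We assume that it is connected. Otherwise, we join the trees of its components by edges of weight zero. The notation $\tilde O$ hides factors polylogarithmic in the size of the original input, also within subproblems.

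An algorithm on an $m$-edge graph runs in *flow time* if it is deterministic and obeys the resource bounds of Theorem 1.2. Fractional capacities below have a common, polynomially bounded denominator and are scaled to integers.

**Cuts and Connectivity.** For $X\subseteq V$, the *value* $\delta(X)$ is the total weight of the edges with exactly one endpoint in $X$. The function $\delta$ is submodular and posimodular: $\delta(X)+\delta(Y)$ is at least $\delta(X\cap Y)+\delta(X\cup Y)$ and at least $\delta(X\setminus Y)+\delta(Y\setminus X)$.

An *$(A,B)$-cut* is a set that contains $A$ and avoids $B$. The least value of such a cut is $\lambda(A,B)$, which is $\infty$ if $A$ meets $B$. By submodularity, one $(A,B)$-mincut is contained in all others. We denote it by $M(A,B)$. It is found by one maxflow. For all vertices $x,y,z$,
$$\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\}.\tag{1}$$

**Fact 3.1.** *Let $X=M(A,B)$ and let $Y$ be any $(A',B')$-mincut.*

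1. *If $A\subseteq Y$ and $X\cap B'=\emptyset$, then $X\subseteq Y$.*
2. *If $A\cap Y=\emptyset$ and $X\cap A'=\emptyset$, then $X\cap Y=\emptyset$.*

*In particular, for fixed $r$ the sets $M(v,r)$ form a laminar family, and $x\in M(v,r)$ implies $M(x,r)\subseteq M(v,r)$.*

*Proof.* In the first case, $X\cup Y$ is an $(A',B')$-cut, so submodularity gives $\delta(X\cap Y)\le\delta(X)$. Then $X\cap Y$ is an $(A,B)$-mincut and must contain $X$. In the second case, $Y\setminus X$ is an $(A',B')$-cut, so posimodularity gives $\delta(X\setminus Y)\le\delta(X)$. Then $X\setminus Y$ is an $(A,B)$-mincut and must contain $X$. ∎

**Fact 3.2.** *For all $X,Y,Z\subseteq V$,*
$$\delta(X)+\delta(Y)+\delta(Z)\ \ge\ \delta(X\cap Y\cap Z)+\delta(X\setminus(Y\cup Z))+\delta(Y\setminus(X\cup Z))+\delta(Z\setminus(X\cup Y)).$$

*Proof.* The four sets on the right are disjoint. An edge between two of them counts twice on both sides. Any other edge leaving one of them counts once on the right and at least once on the left. ∎

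**Flows.** A *flow* $f$ assigns values $f(x,y)=-f(y,x)$ to each edge $xy$. It is *feasible* if $|f(x,y)|\le w(xy)$ on every edge. The *outflow* of a vertex or set always means its net outflow. The outflow of a set $X$ is the sum of the outflows of its vertices. For a feasible flow, its absolute value is at most $\delta(X)$.

**Contractions.** After a contraction we delete loops and merge parallel edges, adding their weights and their flow values. We identify a vertex set of the contracted graph with the set of original vertices it represents. This preserves cut values, outflows and feasibility.

**Tools.** We use three results without proof.

**Lemma 3.3** (Isolating cuts [LP20, AKT21], as formulated in [AKL+22]). *Given two or more disjoint nonempty vertex sets $A_1,\dots,A_q$, the cuts $M(A_i,\bigcup_{j\ne i}A_j)$ are pairwise disjoint and can all be computed in flow time.*

**Lemma 3.4** (Path decomposition, by dynamic trees [ST83]). *Every flow is a sum of cycle flows and $O(m)$ path flows, all following its direction on each edge, where each path leads from a vertex of positive outflow to a vertex of negative outflow. The endpoints and amounts of the paths can be computed deterministically in $\tilde O(m)$ time.*

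**Theorem 3.5** (Maxflow [BCK+23]). *A maxflow in an $m$-edge graph with integer capacities at most $C$ can be computed deterministically in $m^{1+o(1)}\log(2C)$ time.*

## 4 Layers

Fix a root $r$, an integer $b\ge1$, and a set $A\subseteq V\setminus\{r\}$ with $\lambda(a,r)\ge b$ for all $a\in A$.

**Definition 4.1.** A *layering* of $A$ is a partition into nonempty sets $D_1,\dots,D_L$, together with feasible flows $f_1,\dots,f_L$. The flow $f_i$ has outflow $0.8b$ at every vertex of $D_i$, and outflow $0$ at every vertex outside $\{r\}\cup D_1\cup\dots\cup D_i$.

We write $D_{<i}$ and $D_{>i}$ for the unions of the earlier and the later layers. The flow $f_i$ shows that
$$\delta(X)\ge0.8b\,|X\cap D_i|\qquad\text{whenever $X$ avoids $r$ and $D_{<i}$.}\tag{2}$$

**Lemma 4.2.** *A layering with $L=\tilde O(1)$ can be computed in flow time.*

**Algorithm for one layer.** Let $\ell=\lceil\log_2n\rceil$ and number the vertices of $A$ by $1,\dots,|A|$. Take the first $10\ell$ primes, and let $p=\tilde O(1)$ be the largest. Each pair of a prime and a residue defines a *class* $B\subseteq A$, so there are at most $10\ell p$ classes. Each vertex lies in exactly $10\ell$ classes. Two vertices share at most $\ell$ classes, because their difference has at most $\ell$ prime factors.

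For each class $B$, join a new source to every vertex of $B$ with capacity $0.8b$. Compute a maxflow from it to the sink set $\{r\}\cup(A\setminus B)$. Let $X_B$ consist of the vertices of $G$ on the source side of a mincut. Output a largest set $B\setminus X_B$, together with its flow restricted to $G$.

The edges from the source to $B\setminus X_B$ are saturated. Hence this flow has outflow $0.8b$ at each vertex of $B\setminus X_B$, and outflow $0$ outside $A\cup\{r\}$.

**Claim 4.3.** *Some class $B$ has $|B\setminus X_B|\ge|A|/(2p)$.*

*Proof.* We have $r\notin X_B$ and $X_B\cap A\subseteq B$. The mincut has value $\delta(X_B)+0.8b|B\setminus X_B|\le0.8b|B|$, so
$$\delta(X_B)\le0.8b\,|X_B\cap A|.$$

For $a\in A$, let $k_a$ count the classes $B$ with $a\in X_B$, and put $\rho_a=k_a-\ell$. Let $d(y,z)$ count the classes $B$ for which $X_B$ separates $y$ from $z$. Then $d$ satisfies the triangle inequality, and for distinct $a,a'\in A$,
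$$d(a,r)=k_a,\qquad d(a,a')\ge k_a+k_{a'}-2\ell=\rho_a+\rho_{a'}.$$

For each $a\in A$ and each integer $1\le i\le\rho_a$, consider the ball $\{z:d(a,z)<i\}$. It contains $a$ and avoids $r$, so its value is at least $b$. Balls with different centers are disjoint. A vertex $z$ lies in $\max\{0,\rho_a-d(a,z)\}$ of the balls around $a$.

An edge $yz$ is cut by at most $d(y,z)$ balls. If all balls containing $y$ or $z$ have the same center, this follows from the triangle inequality. Otherwise, $y$ lies in balls around some $a$ and $z$ lies in balls around some $a'\ne a$. Their number is then
$$\rho_a-d(a,y)+\rho_{a'}-d(a',z)\le d(a,a')-d(a,y)-d(a',z)\le d(y,z).$$

Summing the values of all balls therefore gives
$$b\sum_{a\in A}(k_a-\ell)\ \le\ \sum_{yz\in E}w(yz)\,d(y,z)\ =\ \sum_B\delta(X_B)\ \le\ 0.8b\sum_{a\in A}k_a.$$
Thus $\sum_ak_a\le5\ell|A|$, and $\sum_B|B\setminus X_B|=10\ell|A|-\sum_ak_a\ge5\ell|A|$. Averaging over the at most $10\ell p$ classes proves the claim. ∎

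*Proof of Lemma 4.2.* Make the output set the last layer, remove it from $A$, and repeat to obtain the earlier layers. By Claim 4.3, $A$ is empty after $O(p\log n)$ rounds. Each round takes $\tilde O(1)$ maxflows. ∎

## 5 Single-Source Mincuts via Layers

Fix a root $r$ and write $M_v=M(v,r)$.

**Theorem 5.1.** *Given $G$, $r$ and $U\subseteq V$, we can compute in flow time, for all $v\ne r$, the numbers $\lambda(v,r)$, $|M_v|$ and $|M_v\cap U|$, and a pointer from which $M_v$ can be listed in $O(|M_v|)$ time.*

### 5.1 Phases and Pieces

The algorithm *offers* $(v,r)$-cuts to each vertex $v$. The vertex keeps an offer of least value, breaking ties by fewest vertices. It therefore suffices to offer $M_v$ to $v$ at some point.

We work in phases with an integer parameter $b$, and call a cut *light* if its value is less than $1.2b$. The procedure Sweep is defined in Section 5.3.

**Algorithm 1: SSMC$(G,r)$**

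1. Set $b\gets1$ and $A\gets V\setminus\{r\}$.
2. While $A\ne\emptyset$, run the following phase.
   - Compute a layering $(D_i,f_i)_{i\le L}$ of $A$.
   - For $i=1,\dots,L$:
     - Let $G_i$ be $G$ with $D_{<i}$ merged into $r$.
     - Apply Lemma 3.3 in $G_i$ to the singletons of $D_i\cup\{r\}$. Offer each $u\in D_i$ its cut.
     - Call Sweep$(G_i,D_{>i},1)$.
   - Remove from $A$ all vertices that were offered a light cut, and set $b\gets\lceil1.2b\rceil$.

**Lemma 5.2.** *Suppose a phase starts with $A=\{v\ne r:\lambda(v,r)\ge b\}$. Then it offers $M_v$ to every $v\in A$ for which $M_v$ is light.*

To prove this, fix such a phase and an index $i$, and write $f=f_i$. A *piece* is a contraction of $G_i$ whose vertices are of three kinds:

- the *root*, which contains $r$;
- one or more *sources*, each containing exactly one vertex of $D_i$, after which it is named;
- *ordinary* vertices, each a single vertex of $V\setminus D_i$.

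In particular, $G_i$ is a piece. In every piece, $f$ has outflow $0.8b$ at each source and outflow $0$ at each ordinary vertex.

For a source $s$, an *$s$-cut* is a vertex set of the piece that contains $s$ and avoids the root and all other sources.

### 5.2 Lists from the Difference of Two Flows

**Lemma 5.3.** *Let $D$ be a set of ordinary vertices of a piece. Let $h$ be a feasible flow with outflow $0.8b$ at each vertex of $D$, outflow $0$ at all other ordinary vertices, and outflow greater than $-1.2b$ at each source. In near-linear time we can give each source $s$ a list of at most four vertices of $D$, such that the lists are disjoint and every vertex of $D$ in a light $s$-cut is on the list of $s$.*

*Proof.* Apply Lemma 3.4 to the flow $g=h-f$. Paths of total amount $0.8b$ start at each $x\in D$. Put $x$ on the list of $s$ if more than $0.4b$ of this amount ends at $s$. These lists are disjoint. Less than $1.2b+0.8b=2b$ ends at any source, so each list has at most four entries.

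Let $N$ be a light $s$-cut. The outflow of $N$ under $f$ is $0.8b$. For an edge $yz$ with $y\in N$ and $z\notin N$, feasibility of $h$ and $f$ gives $\max\{g(y,z),0\}\le w(yz)-f(y,z)$. Summing over these edges, the total amount on paths that ever leave $N$ is at most
$$\delta(N)-0.8b<0.4b.$$
So for $x\in D\cap N$, more than $0.4b$ of the amount starting at $x$ ends inside $N$. It ends at $s$, since no other vertex of $N$ has negative outflow under $g$. ∎

### 5.3 The Sweep

**Algorithm.** A sweep receives a piece $H_0$, a set $Q\subseteq A$ of ordinary vertices of $H_0$, and a level, which is $1$ or $2$. Contraction does not decrease connectivity, so Lemma 4.2 applies to $Q$ in $H_0$ with the same $b$.

**Algorithm 2: Sweep$(H_0,Q,\mathit{level})$**

1. Compute a layering $(Q_j,h_j)_j$ of $Q$ in $H_0$, and set $\mathcal H\gets\{H_0\}$.
2. For each layer $j=1,2,\dots$, run the following round.
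   - In every $H\in\mathcal H$, apply Lemma 5.3 to $h_j$ and the vertices of $Q_j$ that are ordinary in $H$. Merge those that are on no list into the root.
   - Repeat four times: replace every $H\in\mathcal H$ by the pieces returned by Split$(H,Q,\mathit{level})$.

**Algorithm 3: Split$(H,Q,\mathit{level})$**

1. Every source $s$ with a nonempty list picks a *probe* $x_s$ from it. If there are no probes, return $H$.
2. Apply Lemma 3.3 to the sets $\{s,x_s\}$ and one further set, consisting of the root and the sources without a probe. Let $N_s$ be the cut of $\{s,x_s\}$, and let $\mathcal N$ be the family of those $N_s$ that are light.
3. Offer each cut in $\mathcal N$ to all its ordinary vertices.
4. If $\mathit{level}=1$, call Sweep$(H',Q',2)$. Here $H'$ is a copy of $H$ with all probes merged into the root, and $Q'$ consists of the vertices of $Q$ that are ordinary in $H'$ and lie in no cut of $\mathcal N$.
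5. Return the following pieces.
   - For each $N_s\in\mathcal N$, an *inner piece*: in $H$, merge $x_s$ and everything outside $N_s$ into the root.
   - One *outer piece*: in $H$, contract each $N_s\in\mathcal N$ into its source $s$, and merge the remaining probes into the root.

   In each new piece, a source keeps those entries of its list that are ordinary there.

**Correctness Analysis.** We first check that the rounds are well defined.

**Claim 5.4.** *In round $j$, the hypotheses of Lemma 5.3 hold in every piece. Throughout the four splitting steps, an ordinary vertex of $Q_j$ that lies in a light $s$-cut is on the list of $s$. After the round, no vertex of $Q_1\cup\dots\cup Q_j$ is ordinary in any piece.*

*Proof.* By induction, no vertex of an earlier layer is ordinary when the round starts. So $h_j$ has the required outflows at ordinary vertices. A source is either an unchanged source of $H_0$, with outflow $0$, or a contracted light cut, with outflow greater than $-1.2b$. Thus Lemma 5.3 applies. Its guarantee persists, because an $s$-cut of a new piece is also an $s$-cut of the piece it came from.

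Once the unlisted vertices are merged into the root, every ordinary vertex of $Q_j$ is on the list of a source of its piece. Split preserves this: the outer piece has all the sources, and the ordinary vertices of $Q_j$ in a light $N_s$ are on the list of $s$. A probe is ordinary in none of the returned pieces, so Split shortens every nonempty list. After four steps all lists are empty. ∎

Now let $v\in A$ and suppose that $M=M_v$ is light. Take $i$ to be the first index with $M\cap D_i\ne\emptyset$. By (2), this intersection is a single vertex $u$.

We say that a piece *holds* $M$ if $v$ is ordinary in it and $M$ is a union of its vertices. In such a piece, $M$ is a light $u$-cut, and it is still the smallest mincut between $v$ and the root.

**Claim 5.5.** *If Split is called on a piece that holds $M$, then one of the following occurs:*

- *(a) $M$ is offered to $v$;*
- *(b) a returned piece holds $M$;*
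- *(c) $u$ has a probe and $N_u$ is light, but $M$ contains no probe and $v$ lies in no cut of $\mathcal N$.*

*Proof.* Consider a source $s\ne u$ with a probe. The lists are disjoint, so $x_s\notin M$ by Claim 5.4. Suppose that $N_s$ is light. Then $v\notin N_s$, since otherwise
$$2.4b>\delta(M)+\delta(N_s)\ge\delta(M\cap N_s)+\delta(M\cup N_s)\ge b+1.6b.$$
Here the intersection would be a $(v,r)$-cut, and the union has outflow $1.6b$ under $f$. Fact 3.1(2) now gives $M\cap N_s=\emptyset$. So all contractions that the outer piece makes for sources other than $u$ take place outside $M$.

If $u$ has no probe, then (b) follows. Otherwise, let $x=x_u$ and $N=N_u$. Note that $M$ avoids all sets given to Lemma 3.3 except $\{u,x\}$. If $N$ is not light, then $x\notin M$, because otherwise $M$ would be a cheaper isolating cut for $\{u,x\}$. In this case the outer piece holds $M$.

Finally, let $N$ be light. By Fact 3.1(1), $x\in M$ implies $N\subseteq M$, and $v\in N$ implies $M\subseteq N$. This leaves four cases:

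| | $v\in N$ | $v\notin N$ |
|---|---|---|
| $x\in M$ | $M=N$, so (a) occurs | the outer piece holds $M$ |
| $x\notin M$ | the inner piece of $N$ holds $M$ | (c) occurs |

∎

*Proof of Lemma 5.2.* The cut $M$ avoids $r$, $D_{<i}$ and $D_i\setminus\{u\}$. If $v=u$, then $M$ is therefore the isolating cut that Algorithm 1 offers to $u$. Otherwise $v\in D_{>i}$, and $G_i$ holds $M$.

Consider any sweep that starts with $v\in Q$ and with a piece holding $M$. Merging unlisted vertices into the root does not touch $M$, by Lemma 5.3. When the sweep ends, $v$ is ordinary in no piece, by Claim 5.4. So (a) or (c) occurs in one of its calls to Split.

Suppose that $M$ is never offered to $v$. Then (c) occurs in the sweep of level 1, for a probe $x$ of $u$ with light cut $N$. In that call, $H'$ holds $M$ and $v\in Q'$. Hence (c) also occurs in the resulting sweep of level 2, for a probe $y$ of $u$ with light cut $N'$.

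View $M$, $N$ and $N'$ as subsets of $V$. All three contain $u$ and avoid $r$. Moreover:

- $v$ lies only in $M$, by the two occurrences of (c);
- $x$ lies only in $N$, since $x\notin M$ and $x$ belongs to the root of $H'$;
- $y$ lies only in $N'$, since $y\notin M$ and $y\in Q'$.

As $u,v,x,y\in A$, each of the four sets on the right of Fact 3.2 has value at least $b$. This gives $3.6b>\delta(M)+\delta(N)+\delta(N')\ge4b$, a contradiction. ∎

**Runtime Analysis.**

**Claim 5.6.** *A sweep runs in flow time in the size of $H_0$.*

*Proof.* Split does not increase the total number of non-root vertices. Indeed, if $N_s\in\mathcal N$ consists of $z$ vertices of $H$, then its inner piece has $z-1$ non-root vertices and the outer piece loses $z-1$.

Split also does not increase the total number of edges not incident to a root. An edge inside some $N_s\in\mathcal N$ can remain such an edge only in that inner piece, and any other edge only in the outer piece. Finally, each non-root vertex has at most one edge to its root.

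The pieces in $\mathcal H$ therefore always have total size linear in the size of $H_0$. Since the cuts in $\mathcal N$ are disjoint, Split builds its pieces and their $\tilde O(1)$ flows in near-linear time. There are $\tilde O(1)$ rounds, so a sweep of level 2 runs in flow time. In a sweep of level 1, each splitting step also starts sweeps of level 2 on graphs of linear total size. This again takes flow time. ∎

*Proof of Theorem 5.1.* Cut values are integers. By Lemma 5.2 and induction, every phase thus starts with $A=\{v\ne r:\lambda(v,r)\ge b\}$, and every $v$ is eventually offered $M_v$. There are $O(\log(mW))$ phases, each taking flow time.

The cuts offered directly by Algorithm 1 are stored explicitly. A cut $N_s$ is stored as the list of its ordinary vertices, plus a pointer to the single vertex or earlier cut that its source represents. With it we store its value and its numbers of vertices and of elements of $U$. Storing and offering cuts takes linear time per call to Split. Each stored list contains a probe and so is nonempty. Following the pointers therefore lists a cut in time linear in its size. ∎

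## 6 Gomory-Hu Tree via Single-Source Mincuts

The recursion works with a set $U\subseteq V$ of *terminals*. One step of it is given by the following lemma.

**Lemma 6.1.** *Let $|U|\ge2$. In flow time we can find a terminal $c$ and a partition $S_0,S_1,\dots,S_q$ of $V$ such that every part contains at most $2|U|/3$ terminals, and each $S_i$ with $i\ge1$ is a $(v_i,c)$-mincut for some terminal $v_i$.*

We find a pivot in Section 6.1, prove the lemma in Section 6.2, and build the tree in Section 6.3.

### 6.1 Finding a Pivot

We first use the layers to hit all large cuts of small value.

**Lemma 6.2.** *Let $b,K\ge1$ be polynomially bounded integers, and let $r\in A\subseteq V$ with $\lambda(a,r)\ge b$ for all $a\in A$. In flow time we can find a set $R$ of size $\tilde O(K)$, with $r\in R\subseteq A$, that meets every $Z\subseteq V$ with $\delta(Z)<Kb$ and $|Z\cap A|\ge|A|/2$.*

*Proof.* Put $\theta=2Kb/|A|$ and $F(X)=\delta(X)-\theta|X\cap A|$. Join a new vertex $\sigma$ to each vertex of $A$ with weight $\theta$. The cut $\{\sigma\}\cup X$ then has value $F(X)+\theta|A|$. Hence $X(R)=M(\sigma,R)\setminus\{\sigma\}$ minimizes $F$ among the sets avoiding $R$. By Fact 3.1(1), $X(R)$ can only shrink as $R$ grows.

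Compute a layering $D_1,\dots,D_L$ of $A\setminus\{r\}$. Start with $R=\{r\}$, and for $j=1,\dots,L$ add $X(R)\cap D_j$ to $R$.

After step $j$, the set $X(R)$ avoids $D_j$ for good. So the set $X$ used in step $j$ avoids $r$ and $D_{<j}$. From (2) and $F(X)\le F(\emptyset)=0$ we get
$$0.8b\,|X\cap D_j|\le\delta(X)\le\theta|A|=2Kb.$$
Thus $|R|\le1+2.5KL$. At the end $X(R)$ avoids $A$, so $F$ is nonnegative on all sets avoiding $R$. Every set $Z$ in the statement has $F(Z)<0$, so it meets $R$. ∎

Let $k=\lceil2|U|/3\rceil$. For $r\in U$, let $\tau(r)$ be the $k$-th largest of the values $\lambda(v,r)$ with $v\in U$, counting $\lambda(r,r)=\infty$. Since $k\ge2$, we have $1\le\tau(r)\le mW$. Theorem 5.1 computes $\tau(r)$. Let $\tau^*=\max_{r\in U}\tau(r)$.

**Lemma 6.3.** *A terminal $r$ with $\tau(r)=\tau^*$ can be found in flow time.*

*Proof.* Given a terminal $r$ with $\tau(r)=b$, we find a terminal $r'$ with $\tau(r')\ge\beta:=\min\{2b,\tau^*\}$. Repeating this $\lceil\log_2(mW)\rceil$ times from any terminal proves the lemma. The procedure does not need to know $\beta$.

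1. Let $A=\{v\in U:\lambda(v,r)\ge b\}$. Obtain $R_1$ from Lemma 6.2 on $A$ with $K=2$.
2. Compute all values $\lambda(v,R_1)$ by Theorem 5.1, with $R_1$ contracted. Let $A'$ consist of $k$ vertices of $A$ with the largest values, breaking ties so that $r\in A'$.
3. Obtain $R_2$ from Lemma 6.2 on $A'$ with $K=2|R_1|$. Return a vertex of $R_2$ that maximizes $\tau$.

Both $R_1$ and $R_2$ have size $\tilde O(1)$, so this takes flow time.

For the analysis, fix $r^*$ with $\tau(r^*)=\tau^*$ and let $C=\{v\in U:\lambda(v,r^*)\ge\beta\}$. Then $|C|\ge k$. By (1), no cut of value less than $\beta$ separates two vertices of $C$. Every $v\in C$ therefore has $\tau(v)\ge\beta$, and it suffices to show that $R_2$ meets $C$.

The sets $A$ and $C$ both have at least $k>|U|/2$ elements, so they intersect. Since $\beta\ge b$, (1) gives $C\subseteq A$. A cut of value less than $\beta$ that meets $C$ contains all of $C$. It then contains at least half of $A$, and so meets $R_1$. Thus $\lambda(v,R_1)\ge\beta$ for all $v\in C$. As $|C|\ge k$, the same holds for all $v\in A'$.

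For $v\in A'\setminus C$, the cut $M(v,r^*)$ has value less than $\beta$. It therefore avoids $C$ and meets $R_1$. The maximal sets among these cuts are disjoint, so there are at most $|R_1|$ of them. Let $Z$ be the complement of their union. Then $\delta(Z)<2|R_1|b$ and $Z\cap A'=C\cap A'$. Moreover,
$$|C\cap A'|\ge2k-|U|\ge k/2=|A'|/2.$$
Hence $R_2\subseteq A'$ meets $Z$, and so it meets $C$. ∎

### 6.2 The Decomposition

*Proof of Lemma 6.1.* Take $r$ from Lemma 6.3 and apply Theorem 5.1. We consider the sets $M_v=M(v,r)$ only for terminals $v\ne r$. Call $M_v$ *big* if it contains more than $|U|/2$ terminals.

If no set is big, let $c=r$ and let $S_1,\dots,S_q$ be the maximal sets $M_v$. The only terminal in the remainder $S_0$ is $r$, as required.

Otherwise, choose $c$ such that $M_c$ is big and has the fewest vertices. Let $S_1=V\setminus M_c$, which is an $(r,c)$-mincut. Let $S_2,\dots,S_q$ be the maximal sets among those $M_v$ that are properly contained in $M_c$. Each of $S_1,\dots,S_q$ contains at most $|U|/2$ terminals.

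Put $\mu=\lambda(c,r)$. A set $M_v\subsetneq M_c$ avoids $c$ by Fact 3.1. Also $\lambda(v,r)\le\delta(M_c)=\mu$, so (1) gives $\lambda(v,c)\ge\lambda(v,r)=\delta(M_v)$. Hence $M_v$ is a $(v,c)$-mincut.

It remains to count the terminals in the remainder $S_0$. Each such terminal $v$ has $M_v=M_c$, and we claim that $\lambda(v,c)>\mu$. Suppose a cut of value at most $\mu$ separates $v$ from $c$. Its side avoiding $r$ is then a $(v,r)$-mincut or a $(c,r)$-mincut. This side contains $M_v=M_c$, and hence both $v$ and $c$, a contradiction.

If $S_0$ had at least $k$ terminals, we would thus have $\tau(c)>\mu$. But every terminal with $\lambda(v,r)>\mu$ lies outside the big set $M_c$, so $\tau(r)\le\mu$. This contradicts the choice of $r$. Hence $S_0$ has at most $k-1<2|U|/3$ terminals.

To find the parts, scan the eligible terminals in decreasing order of $|M_v|$, and list $M_v$ whenever $v$ is not yet covered. In the first case all terminals $v\ne r$ are eligible. In the second, those with $v\in M_c$ and $|M_v|<|M_c|$ are. By laminarity, this lists exactly the maximal sets, in $\tilde O(n)$ total time. ∎

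### 6.3 The Gomory-Hu Tree Algorithm

Let $T$ be a weighted tree on $U$, and let $\pi:V\to U$ be a map that fixes $U$. Deleting an edge of $T$ splits $U$ in two, and taking preimages under $\pi$ *induces* a cut of $G$. We call $(T,\pi)$ a *Gomory-Hu tree for $U$* if:

- the weight of every tree edge is the value of the cut it induces, and
- any two terminals $s,t$ are separated by a tree edge of weight $\lambda(s,t)$.

Every lightest edge on the tree path from $s$ to $t$ then induces an $(s,t)$-mincut. For $U=V$, this is a Gomory-Hu tree of $G$.

**Algorithm 4: GHTree$(G,U)$**

1. If $|U|=1$, return the one-vertex tree and the constant map.
2. Compute $c$ and $S_0,\dots,S_q$ by Lemma 6.1.
3. For $i\ge1$, obtain $G_i$ from $G$ by contracting $V\setminus S_i$ to a vertex $x_i$. Obtain $G_0$ from $G$ by contracting each $S_i$ with $i\ge1$ to a vertex $y_i$.
4. For $i=0,\dots,q$, let $(T_i,\pi_i)\gets$ GHTree$(G_i,U\cap S_i)$.
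5. For $i\ge1$, join $\pi_i(x_i)$ to $\pi_0(y_i)$ by an edge of weight $\delta(S_i)$. Return the resulting tree $T$ and the map $\pi$ that agrees with $\pi_i$ on each $S_i$.

**Claim 6.4.** *Algorithm 4 returns a Gomory-Hu tree for $U$.*

*Proof.* We use induction on $|U|$. Each edge of $T_i$ induces the same cut in $T$ as in $T_i$, and the new edges induce the cuts $S_1,\dots,S_q$. So all tree edges have the right weight. Now consider distinct terminals $s,t$.

*Case 1: $s$ and $t$ lie in the same part.* Suppose they lie in $S_i$ with $i\ge1$. By Fact 3.1(2), $M(s,t)$ and $M(t,s)$ are disjoint, so one of them avoids $c$. By Fact 3.1(1), that cut is contained in $S_i$. Thus contracting the complement of $S_i$ preserves $\lambda(s,t)$.

For $s,t\in S_0$, apply the same argument to the $(c,v_i)$-mincuts $V\setminus S_i$, one after another. Each remains a mincut when the other sets are contracted. In both situations, induction supplies the required edge.

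*Case 2: $s\in S_i$ and $t\in S_j$ with $i\ne j$.* Put $v_0=c$ and
$$\mu=\min\{\lambda(s,v_i),\ \lambda(v_i,v_j),\ \lambda(v_j,t)\}.$$
By (1), $\mu\le\lambda(s,t)$. It therefore suffices to find a tree edge of weight $\mu$ that separates $s$ from $t$.

By (1) applied to $v_i,c,v_j$, the cheaper of the cuts $S_i$ and $S_j$, ignoring $S_0$, has value $\lambda(v_i,v_j)$. It separates $s$ from $t$, which settles the case $\mu=\lambda(v_i,v_j)$.

Otherwise, by symmetry, $\mu=\lambda(s,v_i)<\lambda(v_i,v_j)$. By Case 1, an edge of $T_i$ of weight $\mu$ separates $s$ from $v_i$. Its cut is too cheap to separate $v_i$ from $v_j$. It does not separate $v_j$ from $t$ either, since they lie in the same vertex of $G_i$. So it separates $s$ from $t$. ∎

**Claim 6.5.** *GHTree$(G,V)$ runs in flow time.*

*Proof.* By Lemma 6.1, the recursion has depth $O(\log n)$. Each set $S_i$ with $i\ge1$ creates two new vertices and one of the $n-1$ tree edges. So the instances at any one depth have at most $3n$ vertices in total.

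Apart from the edges at the vertices $x_i$, every edge of an instance passes to just one subproblem: to $G_i$ if it lies inside $S_i$ for some $i\ge1$, and to $G_0$ otherwise. After merging parallel edges, $x_i$ has at most $|S_i|$ edges. The total number of edges therefore grows by at most $3n$ from one depth to the next.

All instances together thus have size $\tilde O(m)$, and their weights are at most $mW$. Each is processed in flow time in its own size. ∎

Claims 6.4 and 6.5 prove Theorem 1.2. Answering the maxflow calls with Theorem 3.5 takes $m^{1+o(1)}$ time in total, which proves Theorem 1.1.
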